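\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Har}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Maximal Martin boundaries and KMS states]{Spines, maximal Martin boundaries and KMS states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Thomsen associated to a random walk on a group $\Gamma$ a flow on $C(\partial_M\Gamma)\rtimes_r\Gamma$ and determined its KMS states when $\Gamma$ is torsion free, non-elementary and hyperbolic. We determine them for all finitely supported walks on non-elementary relatively hyperbolic groups, and we show that the result fails as badly as possible for acylindrically hyperbolic groups. We construct such a group on which, for every finitely supported walk, every normalized positive harmonic function is a point of the Martin boundary. There is then a unique $\beta$-KMS state for each $\beta\notin\{0,1\}$, and a continuum of extremal $1$-KMS states. We also show that the presence of the constant function in the Martin boundary neither implies nor follows from amenability.
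\end{abstract}

\maketitle

\section{Introduction}

This paper is about how large the Martin boundary of a random walk on a group can be, and about what its size means for the equilibrium states of the flow introduced by Christensen and Thomsen in \cite{CT}.

Let $\mu$ be a finitely supported probability measure on a group $\Gamma$ whose support generates $\Gamma$ as a semigroup, and assume that the random walk is transient, with Green kernel $G$. The Martin boundary $\partial_M\Gamma$ consists of the pointwise limits, as $y\to\infty$, of the functions $K(\cdot,y)=G(\cdot,y)/G(e,y)$. If $\Har(\Gamma,\mu)$ denotes the convex set of positive harmonic functions with value $1$ at $e$, then
\begin{equation}\label{sandwich}
\operatorname{ext}\Har(\Gamma,\mu)\ \subseteq\ \partial_M\Gamma\ \subseteq\ \Har(\Gamma,\mu)\ .
\end{equation}
The kernel $K$ defines a flow $\alpha^\mu$ on $C(\partial_M\Gamma)\rtimes_r\Gamma$. When the constant function $1$ lies in $\partial_M\Gamma$ it is called a \emph{spine}. By \cite{CT} there is a $\beta$-KMS state for every real $\beta$ if there is a spine, and otherwise only for $\beta=1$ and possibly $\beta=0$. The $1$-KMS states were found there in two cases: when the Poisson boundary is trivial, and when $\Gamma$ is a torsion free non-elementary hyperbolic group, where there is only one. Christensen and Thomsen also gave, for each $n$, a walk with at least $n+1$ ergodic conformal measures at $\beta=1$. They asked when a spine exists, and noted that in the examples known to them this happens exactly when $\Gamma$ is amenable. For symmetric walks one direction of this follows from earlier work of Northshield, \cite{No}.

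Our results are as follows. For a non-elementary relatively hyperbolic group, with or without torsion, KMS states exist only for $\beta=1$, and they are parametrized by the $\Gamma$-invariant tracial states on the group algebra of the largest finite normal subgroup (Theorem \ref{relhyp}). This is a fairly direct consequence of the work of Gekhtman, Gerasimov, Potyagailo and Yang, \cite{GGPY}, and of Neshveyev, \cite{Ne}.

The next natural class is that of the acylindrically hyperbolic groups, and our main result is that the opposite extreme occurs there. We construct a $4$-generated acylindrically hyperbolic group $\Gamma$ such that
$$
\partial_M\Gamma\ =\ \Har(\Gamma,\mu)\quad\text{for \emph{every} finitely supported random walk }\mu
$$
(Theorem \ref{main}). By \eqref{sandwich} no Martin boundary can be larger. Every finitely supported walk on this non-amenable group has a spine. It has exactly one $\beta$-KMS state for each $\beta\notin\{0,1\}$, while every stationary action of $\Gamma$ gives rise to a $1$-KMS state and there is a continuum of extremal ones (Theorem \ref{mainKMS}). Finally, two explicit lamplighter walks show that both directions of the suggested link with amenability fail: a symmetric walk on $\mathbb Z_2\wr\F_2$ has a spine, and a walk with drift on $\mathbb Z_2\wr\mathbb Z$ has none (Section \ref{examples}).

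The group in the main result is a limit of hyperbolic groups, for each of which the \emph{first} inclusion in \eqref{sandwich} is an equality, \cite{A}. At each step we choose a free subgroup whose limit set is spread over the whole boundary, and make it nilpotent by a Dehn filling. Its characters then produce minimal harmonic functions on the quotient which approximate any prescribed harmonic function on the original group. The use of first return kernels twisted by characters comes from the study of abelian parabolic subgroups by Dussaule, Gekhtman, Gerasimov and Potyagailo, \cite{DGGP}. Gou\"ezel, \cite{Go1}, obtained pathological Martin boundaries by designing a measure of infinite support on a given group. Here it is the group which is designed, and the measure is arbitrary of finite support. We have no results for measures of infinite support.

\section{Flows from random walks}

Throughout, a \emph{random walk} $(\Gamma,\mu)$ is transient and $\supp\mu$ is finite and generates $\Gamma$ as a semigroup. The position at time $n$ is $Z_n$, and $\mathbb P_x$, $\mathbb E_x$ refer to the walk started at $x$. A path with steps $g_1,\dots,g_n$ has \emph{weight} $\mu(g_1)\cdots\mu(g_n)$, and $G(x,y)$ is the total weight of the paths from $x$ to $y$. We write $K_\mu$ or $K_{\Gamma,\mu}$ for $K$ when needed. A function $h$ is harmonic when $h(x)=\sum_g\mu(g)h(xg)$ for all $x$.

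The set $\Har(\Gamma,\mu)$ is compact under pointwise convergence, and $\Gamma$ acts on it by $(gh)(x)=h(g^{-1}x)/h(g^{-1})$. Its extreme points are the minimal harmonic functions. They belong to $\partial_M\Gamma$, and every $h\in\Har(\Gamma,\mu)$ is the barycenter of a unique probability measure on them, cf. Chapter 7 in \cite{Wo}. For $\xi\in\partial_M\Gamma$ we write $K(x,\xi)=\xi(x)$. Since $K(\cdot,y)$ is not harmonic at $y$, every harmonic pointwise limit of functions $K(\cdot,y_n)$ belongs to $\partial_M\Gamma$. Replacing $\mu$ by $\frac12(\mu+\delta_e)$ changes neither $K$ nor $\Har(\Gamma,\mu)$.

The flow is given by $\alpha^\mu_t(fU_g)=fU_gK(g^{-1},\cdot)^{-it}$, and its KMS spectrum is the set of $\beta$ for which there is a $\beta$-KMS state. A probability measure $m$ on $\partial_M\Gamma$ is \emph{$K$-conformal} when $m(g^{-1}B)=\int_BK(g,\xi)\,\mathrm dm(\xi)$ for all $g$ and all Borel sets $B$. A probability measure $m$ on any $\Gamma$-space is \emph{stationary} when $\sum_g\mu(g)\,gm=m$. We quote the following from Sections 2, 5 and 6 of \cite{CT}.

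\begin{thm}[Christensen--Thomsen]\label{CT} Let $(\Gamma,\mu)$ be a random walk.
\begin{itemize}
\item[a)] If there is a spine, the KMS spectrum is $\mathbb R$, and for $\beta\notin\{0,1\}$ the simplex of $\beta$-KMS states is affinely homeomorphic to the tracial state space of $C^*_r(\Gamma)$.
\item[b)] If there is no spine, the KMS spectrum is $\{0,1\}$ when $\partial_M\Gamma$ carries an invariant probability measure, and $\{1\}$ otherwise.
\item[c)] Restriction to $C(\partial_M\Gamma)$ maps the $1$-KMS states onto the $K$-conformal measures, and the fibre over an ergodic measure is a closed face. All $K$-conformal measures are stationary. The harmonic measure $\nu$ is $K$-conformal and ergodic.
\end{itemize}
\end{thm}

We add two standard observations. First, \emph{the atoms of a stationary measure lie in finite orbits}: the atoms of largest mass form a finite invariant set, which can be removed before the argument is repeated. The second is the Radon--Nikodym construction of \cite{KV}. For a standard Borel $\Gamma$-space $X$ with a stationary measure $m$, set
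$$
k_x(g)\ =\ \frac{\mathrm d\,gm}{\mathrm dm}(x)\ .
$$

\begin{lemma}\label{RN} The map $k:x\mapsto k_x$ is an almost everywhere defined equivariant map $X\to\Har(\Gamma,\mu)$. The $K$-conformal measures are exactly those of the measures $k_*m$ which are concentrated on $\partial_M\Gamma$.
\end{lemma}

\begin{proof} Harmonicity of $k_x$ follows from $\sum_s\mu(s)\,gsm=gm$, and equivariance from the chain rule. For a Borel set $B$ we get
$$
k_*m(g^{-1}B)=\int_{k^{-1}(B)}k_x(g)\,\mathrm dm(x)=\int_B h(g)\,\mathrm dk_*m(h)\ .
$$
Conversely, a $K$-conformal measure is stationary, and for it $k$ is the identity.
\end{proof}

\section{Relatively hyperbolic groups}

Let $\Gamma$ be a finitely generated relatively hyperbolic group which is non-elementary, meaning that its Bowditch boundary $\partial_B\Gamma$ has more than two points, \cite{Bo}. This includes the non-elementary hyperbolic groups. The action on $\partial_B\Gamma$ is a convergence action without finite orbits, and its kernel is the largest finite normal subgroup $E$ of $\Gamma$. All but countably many points are conical and have finite stabilizer. By Theorem 1.3 in \cite{GGPY} and the discussion after it, there is for every random walk a continuous equivariant surjection $\psi:\partial_M\Gamma\to\partial_B\Gamma$ such that each conical point has only one preimage.

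\begin{lemma}\label{uniquestat} The harmonic measure $\nu$ is the only stationary measure on $\partial_M\Gamma$. It is not invariant, and the stabilizer $\Gamma_\xi$ equals $E$ for $\nu$-almost all $\xi$.
\end{lemma}

\begin{proof} We recall the usual argument on $\partial_B\Gamma$, cf. \cite{Ka}. A stationary measure $m$ on $\partial_B\Gamma$ has no atoms. By martingale convergence $Z_nm$ converges almost surely to a random measure with expectation $m$. By the convergence property, some subsequence of $Z_n$ converges to a constant $\zeta$, locally uniformly away from one point. Hence the limit measure is $\delta_\zeta$, whatever $m$ is. So $m$ is unique and not invariant. As $m$ is concentrated on the conical points, it has only one lift to $\partial_M\Gamma$.

It follows that $\Gamma_\xi=\Gamma_{\psi(\xi)}$ is finite and contains $E$ for almost all $\xi$. The image of $\nu$ under $\xi\mapsto\Gamma_\xi$ is a stationary measure on the countable set of finite subgroups, so almost every $\Gamma_\xi$ has finitely many conjugates. By Dietzmann's lemma these generate a finite normal subgroup, whence $\Gamma_\xi\subseteq E$.
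\end{proof}

\begin{thm}\label{relhyp} For every random walk on a finitely generated non-elementary relatively hyperbolic group $\Gamma$, the KMS spectrum of $\alpha^\mu$ is $\{1\}$. The formula
\begin{equation}\label{omegatau}
\omega_\tau(fU_g)\ =\ \begin{cases}\tau(U_g)\int f\,\mathrm d\nu\ , & g\in E\ ,\\ 0\ , & g\notin E\ ,\end{cases}
\end{equation}
defines an affine homeomorphism from the $\Gamma$-invariant tracial states $\tau$ on $C^*(E)$ onto the $1$-KMS states. In particular, the $1$-KMS state is unique if and only if $E=\{e\}$.
\end{thm}

\begin{proof} By Lemma \ref{uniquestat} there is no invariant measure, hence no spine, and $\nu$ is the only $K$-conformal measure. Theorem \ref{CT} gives the first assertion.

By Theorem 1.3 in \cite{Ne}, the $1$-KMS states on the full crossed product correspond bijectively to the $\nu$-measurable fields of states $\tau_\xi$ on $C^*(\Gamma_\xi)$ such that, almost everywhere, $\tau_{h\xi}(U_{hgh^{-1}})=\tau_\xi(U_g)$, and $\tau_\xi(U_g)=0$ when $K(g,\xi)\neq1$. The correspondence is
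$$
\omega(fU_g)=\int_{\{\xi:\,g\xi=\xi\}}f(\xi)\tau_\xi(U_g)\,\mathrm d\nu(\xi)\ .
$$
The last condition on $\tau_\xi$ is void, because $K(\cdot,\xi)$ is a homomorphism on the finite group $\Gamma_\xi=E$. For $g\in E$ the function $\varphi(\xi)=\tau_\xi(U_g)$ is invariant under the centralizer of $E$, a normal subgroup of finite index. The harmonic function $h\mapsto\int\varphi(h\xi)\,\mathrm d\nu(\xi)$ therefore factors through a finite group and is constant. Since $(\partial_M\Gamma,\nu)$ is the Poisson boundary, $\varphi$ is constant almost everywhere. So the admissible fields are the constant ones given by the $\Gamma$-invariant tracial states, and the KMS states are given by \eqref{omegatau}. Each of them factors through the conditional expectation onto $C(\partial_M\Gamma)\rtimes E$, and hence through the reduced crossed product. If $E\neq\{e\}$, the trivial and the regular character give two different states.
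\end{proof}

\section{Harmonic functions from characters of a subgroup}

Let $(\Lambda,\mu)$ be a random walk, $Q\subseteq\Lambda$ a subgroup and $\theta:Q\to\mathbb R$ a homomorphism. Set $\tau=\inf\{n\geq1:Z_n\in Q\}$ and
$$
u_\theta(x)=\mathbb E_x\left[e^{\theta(Z_\tau)};\,\tau<\infty\right],\qquad R(\theta)=u_\theta(e)\in\ ]0,\infty]\ .
$$
We call $\theta$ \emph{critical} when $R(\theta)=1$. A function $u$ on $\Lambda$ is \emph{$\theta$-equivariant} when $u(qx)=e^{\theta(q)}u(x)$ for all $q\in Q$ and $x\in\Lambda$.

\begin{lemma}\label{critical} If $\theta$ is critical, $u_\theta$ is the only $\theta$-equivariant element of $\Har(\Lambda,\mu)$. If in addition $Q$ is nilpotent, $u_\theta$ is minimal and hence belongs to $\partial_M\Lambda$.
\end{lemma}

\begin{proof} The function $u_\theta$ is positive and $\theta$-equivariant, so $u_\theta=e^\theta$ on $Q$. Conditioning on the first step then shows that it satisfies the mean value identity everywhere. It is finite at $e$ and hence everywhere. Thus $u_\theta\in\Har(\Lambda,\mu)$.

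Every harmonic $v\geq0$ satisfies
\begin{equation}\label{stopping}
v(x)\ \geq\ \mathbb E_x[v(Z_\tau);\,\tau<\infty]\ .
\end{equation}
If $v\in\Har(\Lambda,\mu)$ is $\theta$-equivariant, this says that $v-u_\theta\geq0$. Being harmonic and zero at $e$, the difference vanishes.

Now let $Q$ be nilpotent and let $v$ be harmonic with $0\leq v\leq u_\theta$. Then \eqref{stopping} holds for $v$ and $u_\theta-v$, and with equality for their sum, hence with equality for $v$. So $ve^{-\theta}$ is a bounded harmonic function on $Q$ for the probability measure $q\mapsto e^{\theta(q)}\mathbb P_e(\tau<\infty,Z_\tau=q)$, whose support generates $Q$ as a semigroup. On a nilpotent group all such functions are constant, for measures of arbitrary support, \cite{DM}, \cite{FHTV}. Equality in \eqref{stopping} now shows that $v$ is a multiple of $u_\theta$.
\end{proof}

\section{Fillings of hyperbolic groups}\label{fillings}

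In this section $H$ is a hyperbolic group and $\pi:H\to\F_2$ is a surjective homomorphism. A \emph{$\pi$-quotient} is a quotient of $H$ by a normal subgroup contained in $\ker\pi$. We use the same symbols for elements of $H$, or measures on $H$, and their images in a $\pi$-quotient, and we regard functions on a $\pi$-quotient as functions on $H$.

We fix a \emph{compact family} $\M$ of random walks on $H$. By this we mean a finite union of sets of the form
$$
\{\mu:\ \supp\mu=\Sigma,\ \mu(g)\geq\kappa\ \text{ for all } g\in\Sigma\}\ ,
$$
where $\kappa>0$ and $\Sigma$ is a finite set which contains $e$ and generates $H$ as a semigroup. For $\mu\in\M$, convolution by $\pi_*\mu$ has norm less than $1$ on $\ell^2(\F_2)$ by Kesten's theorem. By compactness there is $\rho<1$ such that
\begin{equation}\label{gap}
\mathbb P_x(\pi(Z_n)=g)\ \leq\ \rho^n\qquad\text{for all }\mu\in\M,\ x\in H,\ g\in\F_2,\ n\geq0\ .
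\end{equation}

\begin{lemma}\label{stable} For each $\pi$-quotient $\Lambda$, the kernel $K_{\Lambda,\mu}(x,y)$ is continuous in $\mu\in\M$. For every finite $B\subseteq H$ and $\epsilon>0$ there is a finite $B'\subseteq H$ such that
$$
|K_{\Lambda,\mu}(x,y)-K_{\Lambda',\mu}(x,y)|<\epsilon\qquad(x,y\in B,\ \mu\in\M)
$$
whenever $\Lambda\to\Lambda'$ is a quotient map between $\pi$-quotients which is injective on the image of $B'$.
\end{lemma}

\begin{proof} By \eqref{gap}, the paths with more than $n$ steps contribute at most $\rho^{n+1}/(1-\rho)$ to any of the Green kernels. The contribution of the other paths is a polynomial in $\mu$. It is the same for $\Lambda$ and $\Lambda'$ when $B'$ contains $B$ and all points reached in at most $n$ steps from $B\cup\{e\}$. Finally, $G(e,y)$ has a positive lower bound depending only on $y$ and $\M$.
\end{proof}

Let $\overline H=H\cup\partial H$ be the Gromov compactification. By Ancona's theorem, \cite{A}, each $K_\mu(x,\cdot)$ extends continuously to $\overline H$, and $\xi\mapsto K_\mu(\cdot,\xi)$ is a bijection from $\partial H$ onto the extreme points of $\Har(H,\mu)$. Ancona's inequality holds locally uniformly in $\mu$, cf. Section 4.1 in \cite{Go2}. Thus for each $r$ there is $C$ such that
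\begin{equation}\label{ancona}
C^{-1}G(x,z)G(z,y)\ \leq\ G(x,y)\ \leq\ C\,G(x,z)G(z,y)
\end{equation}
for all $\mu\in\M$, whenever $z$ is within distance $r$ of a geodesic from $x$ to $y$.

\begin{lemma}\label{uniform} For $x\in H$ the map $(\mu,\xi)\mapsto K_\mu(x,\xi)$ is continuous on $\M\times\overline H$. If $U,V\subseteq\overline H$ are disjoint and closed, then $K_\mu(x,y)\to0$ as $x\to\infty$ in $U\cap H$, uniformly in $y\in V\cap H$ and $\mu\in\M$.
\end{lemma}

\begin{proof} For the first assertion it suffices to show that $K_{\mu_n}(\cdot,y_n)\to K_\mu(\cdot,\xi)$ when $\mu_n\to\mu$ and $H\ni y_n\to\xi\in\partial H$. Any limit point $h$ of this sequence belongs to $\Har(H,\mu)$. Fix $x$ and take $z$ far out on a geodesic ray from $e$ to $\xi$. For large $n$, $z$ is uniformly close to the geodesics from $x$ and from $e$ to $y_n$, so $K_{\mu_n}(x,y_n)\leq C^2K_{\mu_n}(x,z)$. Letting $n\to\infty$ and then $z\to\xi$ gives $h\leq C^2K_\mu(\cdot,\xi)$, and $h=K_\mu(\cdot,\xi)$ by minimality.

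Geodesics from $U$ to $V$ pass within a bounded distance of $e$. So $K_\mu(x,y)\leq C\,G(x,e)$, which tends to $0$ uniformly by \eqref{gap}.
\end{proof}

From now on we consider subgroups $P$ of the following kind:
\begin{equation}\label{standing}
\begin{gathered}
P\subseteq\ker\pi\text{ is free with basis }f_1,\dots,f_m,\ m\geq2,\\
\text{and $H$ is hyperbolic relative to $P$.}
\end{gathered}
\end{equation}
Choose a finite symmetric generating set $S$ of $H$ containing the $f_i$ and the supports of all $\mu\in\M$. Let $X$ be the cusped space of \cite{GM}. It is obtained from the Cayley graph by attaching to each coset $gP$ a horoball with vertex set $gP\times\{0,1,2,\dots\}$. In the horoball, $(p,n)$ is joined to $(p,n+1)$, and to $(q,n)$ when $p$ and $q$ have distance at most $2^n$ in the word metric of $S\cap P$.

We use the following facts, which are collected in Section 2 of \cite{GMS}. They hold for any relatively hyperbolic pair $(H,P)$ of finitely generated groups.
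\begin{itemize}
\item (\cite{O2}, \cite{GM}.) Let $B\subseteq H$ be finite. If a normal subgroup $N$ of $P$ misses a large enough finite subset of $P\setminus\{e\}$, then $P/N$ embeds in $H/\ncl N$, this group is hyperbolic relative to $P/N$, and the quotient map is injective on $B$.
\item (Proposition 2.3 in \cite{AGM}.) There is an integer $\delta$ such that $X$ and the cusped spaces $X/\ncl N$ of all these quotients are $\delta$-hyperbolic.
\item (Lemma 3.26 in \cite{GM}.) In these spaces the part of a horoball at depth $\geq\delta$ is convex.
\end{itemize}
Let $N_j$ be the $j$-th term of the lower central series of $P$, $j\geq2$, and let $N_\infty=\bigcap_jN_j=\{e\}$. Set
$$
P^{(j)}=P/N_j\ ,\qquad H^{(j)}=H/\ncl{N_j}\ ,\qquad X^{(j)}=X/\ncl{N_j}\ .
$$
The facts above apply for $j$ in the compact set $J=\{j_0,j_0+1,\dots,\infty\}$ when $j_0$ is large. Let $d$ be the metric of $X^{(j)}$. For $x\in H^{(j)}$ let $\overline x$ be a point of $P^{(j)}$ nearest to $x$.

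\begin{lemma}\label{geometry} There are an increasing function $\phi$ and a constant $C_0$, both independent of $j\in J$, such that the following hold.
\begin{itemize}
\item[a)] Each $p\in P^{(j)}$ has word length at most $\phi(d(e,p))$ with respect to $S\cap P$.
\item[b)] If $g\in H\setminus P$, the image of $g$ lies outside $P^{(j)}$ for all large $j$.
\item[c)] If $x,y\in H^{(j)}$ and $d(x,y)\leq d(x,P^{(j)})$, then $d(\overline x,\overline y)\leq C_0$.
\end{itemize}
\end{lemma}

\begin{proof} a): Let $r=d(e,p)$. A geodesic from $(e,\delta)$ to $(p,\delta)$ has length at most $r+2\delta$. It stays in the horoball, at depth at most $r+3\delta$. So $\phi(r)=(r+2\delta)2^{r+3\delta}$ will do.

b): If the image of $g$ is in $P^{(j)}$, then by a) it equals the image of an element in a finite subset of $P$ which does not depend on $j$. For large $j$ the quotient map is injective on the union of this set and $\{g\}$.

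c): The horoball over $P^{(j)}$ is quasi-convex with a constant depending only on $\delta$, and $\overline x$ is a point of it nearest to $x$. By the usual estimate for projections on quasi-convex sets, Chapter 10 in \cite{CDP}, there is $C_0$ depending only on $\delta$ such that
$$
d(\overline x,\overline y)\leq\max\{C_0,\ C_0+d(x,y)-d(x,\overline x)-d(y,\overline y)\}\ .\qedhere
$$
\end{proof}

Every homomorphism $\theta:P\to\mathbb R$ factors through $P^{(j)}$. Let $R_j(\mu,\theta)$ be the number $R(\theta)$ for the walk $(H^{(j)},\mu)$ and the subgroup $P^{(j)}$. Choose $T>0$ so large that for each $\mu\in\M$ and each $i$ there is a path in $H$ from $e$ to $f_i$ of weight greater than $e^{-T/m}$. Let $\Theta$ be the compact set of homomorphisms with $0\leq\theta(f_i)\leq T$ for all $i$.

\begin{lemma}\label{continuity} If $j_0$ is large enough, $(j,\mu,\theta)\mapsto R_j(\mu,\theta)$ is a continuous map from $J\times\M\times\Theta$ to $]0,\infty]$.
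\end{lemma}

\begin{proof} By a) of Lemma \ref{geometry} there is $C_1$ such that $|\theta(\overline x)-\theta(\overline y)|\leq C_1$ in the situation of c), for all $j\in J$ and $\theta\in\Theta$. Fix an integer $D\geq 1$ with $\rho e^{C_1/D}<1$. Choose a finite set $W\subseteq H$ containing $e$, with $d(e,w)\leq D$ for $w\in W$, such that $\{x\in H:d(x,P)\leq D\}$ is the disjoint union of the cosets $Pw$, $w\in W$. Since paths in $X^{(j)}$ lift to $X$,
$$
P^{(j)}W=\{x\in H^{(j)}:\ d(x,P^{(j)})\leq D\}\ .
$$
By b) we can take $j_0$ so large that the cosets $P^{(j)}w$ are distinct for all $j\in J$.

For $w,w'\in W$ consider the paths $w=x_0,x_1,\dots,x_n$ in $H^{(j)}$ with $n\geq1$, with $x_1,\dots,x_{n-1}\notin P^{(j)}W$, and with $x_n=pw'$ for some $p\in P^{(j)}$. Let $M_n(w,w')$ be the sum, over those with $n$ steps, of the weight times $e^{\theta(p)}$. By b), for fixed $n$ and all large $j$ the same sequences of steps contribute as for $j=\infty$, with the same values of $\theta(p)$. Hence $M_n$ is continuous in $(j,\mu,\theta)$.

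When $n\geq2$, every point of such a path has distance at least $D$ from $P^{(j)}$, because the steps have length at most $1$. Cutting the path into pieces with at most $D$ steps we find that
$$
|\theta(\overline{x_0})-\theta(\overline{x_n})|\ \leq\ C_1(n/D+1)\ .
$$
Moreover, $d(\overline{x_0},e)\leq2D$ and $d(\overline{x_n},p)\leq2D$. When $n=1$ we have $d(e,p)\leq2D+1$. By a) there is therefore $C_2$, independent of $j,\mu,\theta$ and the path, such that $\theta(p)\leq C_1n/D+C_2$. Since $P\subseteq\ker\pi$, \eqref{gap} gives
$$
M_n(w,w')\ \leq\ e^{C_2}\big(\rho e^{C_1/D}\big)^n\ .
$$
Thus $M=\sum_nM_n$ is a matrix over $W$ with finite entries which are continuous in $(j,\mu,\theta)$. It is irreducible because the walk is.

Let $M'$ be the restriction of $M$ to $W\setminus\{e\}$. Cutting paths at their visits to $P^{(j)}W$ gives
$$
R_j(\mu,\theta)=M(e,e)+\sum_{k\geq0}\ \sum_{w,w'\neq e}M(e,w)\,(M')^k(w,w')\,M(w',e)\ .
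$$
This is lower semicontinuous. By irreducibility it is finite exactly where $M'$ has spectral radius less than $1$, and on this open set it is continuous. The lemma follows.
\end{proof}

Let $\Delta=\{\lambda\in[0,1]^m:\sum_i\lambda_i=1\}$, and define $\theta_\lambda:P\to\mathbb R$ by $\theta_\lambda(f_i)=\lambda_i$.

\begin{prop}\label{fill} Assume \eqref{standing}. For each $(\mu,\lambda)\in\M\times\Delta$ there is exactly one $t>0$ such that $t\theta_\lambda$ is critical for $(H,\mu)$. The corresponding function $u_{\mu,\lambda}\in\Har(H,\mu)$ is continuous in $(\mu,\lambda)$.

For every finite $B\subseteq H$ and $\epsilon>0$ there are a normal subgroup $N$ of finite index in $P$ and a finite set $Y\subseteq H$ with the following properties. The map $H\to H'=H/\ncl N$ is injective on $B$, and for each $(\mu,\lambda)\in\M\times\Delta$ there is $y\in Y$ with
$$
|K_{H',\mu}(x,y)-u_{\mu,\lambda}(x)|<\epsilon\qquad(x\in B)\ .
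$$
\end{prop}

\begin{proof} Let $j\in J$. The function $t\mapsto R_j(\mu,t\theta_\lambda)$ is convex, and it is continuous on $[0,T]$. It is less than $1$ at $t=0$, since by \eqref{gap} the expected number of visits to $P^{(j)}$ is finite. It is greater than $1$ at $t=T$. To see this, take $i$ with $\lambda_i\geq1/m$, and cut a path from $e$ to $f_i$ at its visits to $P^{(j)}$. If $R_j(\mu,T\theta_\lambda)\leq1$, it follows that the weight of the path is at most $e^{-T\lambda_i}$, contrary to the choice of $T$. So there is exactly one critical $t>0$, and $t<T$. Let $u^{(j)}_{\mu,\lambda}$ be the function given by Lemma \ref{critical}.

Consider a convergent sequence in $J\times\M\times\Delta$, and a subsequence along which both $t$ and $u^{(j)}_{\mu,\lambda}$ converge. By Lemma \ref{continuity} the limit of $t$ is critical for the limit parameters. The limit function is harmonic and equivariant for them, so it is identified by the uniqueness in Lemma \ref{critical}. Hence $u^{(j)}_{\mu,\lambda}(x)$ is continuous in $(j,\mu,\lambda)$. By compactness we can fix $j<\infty$ such that $H\to H^{(j)}$ is injective on $B$ and
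$$
|u^{(j)}_{\mu,\lambda}(x)-u_{\mu,\lambda}(x)|<\epsilon/3\qquad(x\in B,\ \mu\in\M,\ \lambda\in\Delta)\ .
$$
Since $P^{(j)}$ is nilpotent, $u^{(j)}_{\mu,\lambda}$ lies in the Martin boundary of $(H^{(j)},\mu)$. So there is $y$ such that $K_{H^{(j)},\mu}(\cdot,y)$ differs from it by less than $\epsilon/3$ on $B$. For fixed $y$ this is an open condition on $(\mu,\lambda)$, so a finite set $Y$ suffices.

Finally, $P^{(j)}$ is residually finite and $H^{(j)}$ is hyperbolic relative to it. Filling along a normal subgroup of finite index in $P^{(j)}$ we therefore obtain a $\pi$-quotient $H'$ for which $H^{(j)}\to H'$ is injective on any prescribed finite set. Apply Lemma \ref{stable} to $B\cup Y$ and $\epsilon/3$.
\end{proof}

It remains to choose $P$ such that the functions $u_{\mu,\lambda}$ come close to all harmonic functions.

\begin{prop}\label{dense} Let $B\subseteq H$ be finite and $\epsilon>0$. There are $m\geq2$ and non-empty open sets $V_1,\dots,V_m\subseteq\partial H$ with the following property. Let $\xi_1^\pm,\dots,\xi_m^\pm\in\partial H$ be $2m$ distinct points with $\xi_i^+\in V_i$. Suppose that $f_1,\dots,f_m$ satisfy \eqref{standing} and that $f_i^{\pm1}$ is sufficiently close to $\xi_i^\pm$ in $\overline H$ for each $i$. Then for every $\mu\in\M$ and $h\in\Har(H,\mu)$ there is $\lambda\in\Delta$ such that $|u_{\mu,\lambda}-h|<\epsilon$ on $B$.
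\end{prop}

\begin{proof} By Lemma \ref{uniform} we can cover $\partial H$ by open sets $O_1,\dots,O_m\subseteq\overline H$, each meeting $\partial H$, on which all the functions $K_\mu(x,\cdot)$, $x\in B$, $\mu\in\M$, oscillate by at most $\epsilon/3$. Let $C$ be a common bound for these functions. Set $V_i=O_i\cap\partial H$ and fix $0<\eta<\epsilon/(15m^2C)$.

Choose pairwise disjoint closed neighbourhoods $U_i^\pm\subseteq\overline H\setminus\{e\}$ of the points $\xi_i^\pm$, with $U_i^+\subseteq O_i$. When $f_i^{\pm1}$ is close enough to $\xi_i^\pm$, the convergence property gives $f_i^{\pm1}(\overline H\setminus U_i^\mp)\subseteq U_i^\pm$. An element of $P\setminus\{e\}$ then lies in $U_i^\pm$ if and only if its reduced word begins with $f_i^{\pm1}$. By Lemma \ref{uniform} we may also assume that $K_\mu(f_i^{\mp1},y)\leq\eta$ for $\mu\in\M$, when $y=e$ or $y\in H$ lies in one of the $2m-1$ neighbourhoods other than $U_i^\mp$. Consequently,
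\begin{equation}\label{letter}
G(e,f_i^{\pm1}p)=K_\mu(f_i^{\mp1},p)\,G(e,p)\leq\eta\,G(e,p)
\end{equation}
whenever $p\in P$ does not begin with $f_i^{\mp1}$.

Fix $\mu$, and let $\sigma_\lambda$ be the measure on $\partial H$ which represents $u_{\mu,\lambda}$. We obtain it by Patterson's construction. Let $t_0\theta_\lambda$ be critical. For $0<t<t_0$,
$$
Z(t)=\sum_{p\in P}G(e,p)e^{t\theta_\lambda(p)}=\frac1{1-R(t\theta_\lambda)}
$$
is finite, and $Z(t)\to\infty$ as $t\uparrow t_0$. Consider the probability measures
$$
\sigma^t=Z(t)^{-1}\sum_{p\in P}G(e,p)e^{t\theta_\lambda(p)}\delta_p
$$
on $\overline H$. The function $x\mapsto\int K_\mu(x,\cdot)\,\mathrm d\sigma^t$ is $t\theta_\lambda$-equivariant. A weak* limit point as $t\uparrow t_0$ is concentrated on $\partial H$ and represents a $t_0\theta_\lambda$-equivariant element of $\Har(H,\mu)$, so it equals $\sigma_\lambda$. By \eqref{letter} we have $\sigma^t(U_i^\pm)\leq\eta e^{\pm t\lambda_i}$. Thus $\sigma_\lambda$ is concentrated on the union of the disjoint closed sets $U_i^\pm$, and
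\begin{equation}\label{masses}
\sigma_\lambda(U_i^-)\leq\eta\ \text{ for all }i\ ,\qquad\sigma_\lambda(U_i^+)\leq\eta\ \text{ when }\lambda_i=0\ .
\end{equation}
The barycenter map is a homeomorphism from the probability measures on $\partial H$ onto $\Har(H,\mu)$. So $\sigma_\lambda$ is continuous in $\lambda$, and hence so is $a_i(\lambda)=\sigma_\lambda(U_i^+)$.

Let $\sigma$ represent $h$. Partition $\partial H$ into Borel sets $A_i\subseteq V_i$ and set $b_i=\sigma(A_i)$. If $\lambda$ is supported in $I\subseteq\{1,\dots,m\}$, then $\sum_{i\in I}a_i(\lambda)\geq1-2m\eta$ by \eqref{masses}. So $\lambda$ lies in one of the closed sets
$$
\{\lambda\in\Delta:\ a_i(\lambda)\geq b_i-2m\eta\}\ ,\qquad i\in I\ .
$$
By the Knaster--Kuratowski--Mazurkiewicz lemma all $m$ of these sets have a common point $\lambda$. Since $\sum_ia_i(\lambda)\leq1=\sum_ib_i$, it satisfies $\sum_i|a_i(\lambda)-b_i|\leq4m^2\eta$. For $x\in B$ we have
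\begin{align*}
\Big|h(x)-\sum_ib_iK_\mu(x,\xi_i^+)\Big|&\leq\epsilon/3\ ,\\
\Big|u_{\mu,\lambda}(x)-\sum_ia_i(\lambda)K_\mu(x,\xi_i^+)\Big|&\leq\epsilon/3+m\eta C\ ,
\end{align*}
and hence $|u_{\mu,\lambda}(x)-h(x)|\leq2\epsilon/3+5m^2\eta C<\epsilon$.
\end{proof}

\section{A group with maximal Martin boundaries}

We shall apply Section \ref{fillings} infinitely many times. To supply the subgroups $P$, and to keep the limit acylindrically hyperbolic, we use small cancellation over free products.

Let $\F_4$ be free on $a_1,a_2,b,c$, and let $\pi:\F_4\to\F_2=\langle a_1,a_2\rangle$ be the retraction which kills $b$ and $c$. For $k\geq1$ define the \emph{block}
$$
w_k=\prod_{l=1}^{50}b^{50k+l}c^{50k+l}\ .
$$
A \emph{padded word} is a word of the form
\begin{equation}\label{padded}
f=s_1s_2\cdots s_r\ w_kw_{k+1}\cdots w_{k+r}\ a_1^{-i}\ ,
\end{equation}
where $r,k,i\geq1$ and $s_1,\dots,s_r$ are arbitrary generators or inverses of generators.

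Suppose we are given a finite or infinite sequence of finite tuples of padded words in which no block is used twice. Let $P_n$ be the abstract free group on the $n$-th tuple. Let $L_n$ be a normal subgroup of $P_n$ containing none of the basis elements, and set $Q_n=P_n/L_n$. Let $\Lambda$ be the quotient of $\F_4$ by the normal closure of the images of all the $L_n$.

\begin{lemma}\label{smallcanc}
\begin{itemize}
\item[a)] The groups $Q_n$ embed in $\Lambda$. The elements $a_2,b,c$ have infinite order in $\Lambda$, and $\langle b\rangle\cap\langle c\rangle=\{e\}$.
\item[b)] If there are only finitely many tuples, $\Lambda$ is hyperbolic relative to those $Q_n$ which are infinite. In particular, $\Lambda$ is hyperbolic when all $Q_n$ are finite.
\item[c)] $\langle a_2\rangle$ is hyperbolically embedded in $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof} For each padded word \eqref{padded} introduce new letters $g_1,\dots,g_r$, regard $f$ as an element of its group $Q_n$, and impose the relations
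\begin{gather*}
g_r=w_k\ ,\qquad g_{l-1}=s_l\,g_l\,w_{k+r-l+1}\quad(2\leq l\leq r)\ ,\\
f=s_1\,g_1\,w_{k+r}\,a_1^{-i}\ .
\end{gather*}
Eliminating the new letters gives back \eqref{padded}. So $\Lambda=\Phi/\ncl{\mathcal R}$, where $\mathcal R$ is the set of all these relators and $\Phi$ is the free product of the $Q_n$ and the infinite cyclic groups generated by $a_1,a_2,b,c$ and the new letters.

Each relator is cyclically reduced in $\Phi$ and consists of the $100$ syllables of one block and at most $4$ other syllables. Each syllable of a block occurs only once in $\mathcal R\cup\mathcal R^{-1}$. Such a syllable can therefore only be the first or the last syllable of a piece, and a piece has at most $6$ syllables. Thus the symmetrization of $\mathcal R$ satisfies the condition $C'(1/10)$ over $\Phi$. By Theorem V.9.3 in \cite{LS}, the normal form of any non-trivial element of $\ncl{\mathcal R}$ contains more than $7/10$ of the syllables of a cyclic permutation of a relator or its inverse. This proves a). It also shows, by Dehn's algorithm, that the presentation has a linear isoperimetric function relative to the free factors.

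When $\mathcal R$ is finite this means that $\Lambda$ is hyperbolic relative to the free factors. The finite and the cyclic ones can be dropped from the peripheral structure by Theorem 2.40 in \cite{O1}, which gives b).

For c), take the union of the factors other than $\langle a_2\rangle$ as a generating set relative to $\langle a_2\rangle$. As relators take $\mathcal R$ and the multiplication tables of these factors. The relators have bounded length and contain no letters from $\langle a_2\rangle$ except $a_2^{\pm1}$, and Dehn's algorithm again gives a linear relative isoperimetric function. These are the hypotheses of Theorem 4.24 in \cite{DGO}, which yields c).
\end{proof}

\begin{thm}\label{main} There is an acylindrically hyperbolic group $\Gamma$ with four generators, which surjects onto $\F_2$ and has no non-trivial finite normal subgroup, such that
$$
\partial_M\Gamma\ =\ \Har(\Gamma,\mu)
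$$
for every finitely supported probability measure $\mu$ whose support generates $\Gamma$ as a semigroup.
\end{thm}

\begin{proof} We construct by induction tuples of padded words in $\ker\pi$, subgroups $L_n$ of finite index as above, and radii $r_1<r_2<\cdots$. Let $H_n$ be the group defined by the first $n-1$ tuples. It is hyperbolic by Lemma \ref{smallcanc}, and $\pi$ factors through it. Let $B_n$ be the ball of radius $r_n$ in $\F_4$, or its image in a quotient. We begin with $H_1=\F_4$ and $r_1=9$.

Assume that $H_n$ and $r_n$ are given. Let $\M_n$ be the set of random walks on $H_n$ such that $e\in\supp\mu\subseteq B_n$ and $\mu\geq1/r_n$ on $\supp\mu$. This is a compact family. Let $V_1,\dots,V_m\subseteq\partial H_n$ be given by Proposition \ref{dense} for $\M_n$, $B_n$ and $\epsilon=1/n$.

By Lemma \ref{smallcanc}, $b$ and $c$ are loxodromic in $H_n$ with four distinct fixed points $b^\pm,c^\pm$. The points $\xi_i^-=a_1^ic^-$, $1\leq i\leq m$, are distinct. Indeed, the stabilizer of $c^-$ is virtually cyclic and contains $c$, so its image under $\pi$ is finite. The boundary $\partial H_n$ is perfect, and all orbits of the infinite normal subgroup $\ker\pi$ are dense in it. We can therefore choose words $z_i$ with $\pi(z_i)=a_1^i$ such that $\xi_i^+=z_ib^+\in V_i$ and all the $2m$ points $\xi_i^\pm$ are distinct. Set
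$$
f_i=z_i\,w_{k_i}w_{k_i+1}\cdots w_{k_i+|z_i|}\,a_1^{-i}\ \in\ \ker\pi\ ,
$$
using blocks which are all different and have not been used before. When $k_i\to\infty$ the number of syllables in the product of blocks is fixed, while all exponents tend to infinity. By the north-south dynamics of $b$ and $c$, this product tends to $b^+$ and its inverse tends to $c^-$. Hence $f_i^{\pm1}\to\xi_i^\pm$.

If we add $(f_1,\dots,f_m)$ as the $n$-th tuple with $L_n$ trivial, the resulting group is still $H_n$. So Lemma \ref{smallcanc} shows that \eqref{standing} holds, for any choice of the $k_i$. We take them so large that Proposition \ref{dense} applies. Proposition \ref{fill}, applied to $B_n\cup\{f_1,\dots,f_m\}$ and $\epsilon=1/n$, now gives a subgroup $L_n$ of finite index which contains no $f_i$, and a finite set $Y_n$. This defines $H_{n+1}$. The map $H_n\to H_{n+1}$ is injective on $B_n$, and for all $\mu\in\M_n$ and $h\in\Har(H_n,\mu)$ there is $y\in Y_n$ with
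\begin{equation}\label{approx}
|K_{H_{n+1},\mu}(x,y)-h(x)|<2/n\qquad(x\in B_n)\ .
\end{equation}
Choose $r_{n+1}>r_n$ such that $B_{n+1}$ contains the set $B'$ which Lemma \ref{stable} gives for $\M_n$, $B_n\cup Y_n$ and $\epsilon=1/n$. This completes the induction.

Let $\Gamma$ be the group defined by all the tuples. It is the direct limit of the $H_n$, it surjects onto $\F_2$, and $H_n\to\Gamma$ is injective on $B_n$ for each $n$. By Lemma \ref{smallcanc} it has the proper infinite hyperbolically embedded subgroup $\langle a_2\rangle$, so it is acylindrically hyperbolic by Theorem 1.2 in \cite{O3}. A finite normal subgroup is centralized by a non-trivial power of $a_2$. Since $\langle a_2\rangle$ is almost malnormal, by Proposition 4.33 in \cite{DGO}, such a subgroup is contained in $\langle a_2\rangle$ and hence trivial.

Let $\mu$ be as in the statement and let $h\in\Har(\Gamma,\mu)$. We may assume that $\mu(e)>0$. Lift $\mu$ to a finitely supported measure on $\F_4$ with $e$ in its support, and let $\mu_n$ be the image of the lift on $H_n$. The finitely many relations which express the generators and their inverses as products of elements of $\supp\mu$ hold already in $H_n$ for large $n$. So $\mu_n\in\M_n$ for large $n$, and $h$ lifts to an element of $\Har(H_n,\mu_n)$. By \eqref{approx} and the choice of $r_{n+1}$ there is $y_n\in\Gamma$ such that
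$$
|K_{\Gamma,\mu}(x,y_n)-h(x)|<3/n\qquad(x\in B_n)\ .
$$
Thus $K_{\Gamma,\mu}(\cdot,y_n)\to h$ pointwise, and $h\in\partial_M\Gamma$.
\end{proof}

\begin{thm}\label{mainKMS} Let $\mu$ be any finitely supported random walk on the group $\Gamma$ of Theorem \ref{main}.
\begin{itemize}
\item[a)] $\partial_M\Gamma$ contains a spine, the KMS spectrum of $\alpha^\mu$ is $\mathbb R$, and the $\beta$-KMS state is unique for every $\beta\notin\{0,1\}$.
\item[b)] The $K$-conformal measures are exactly the measures $k_*m$, where $(X,m)$ runs through all stationary standard Borel $\Gamma$-spaces.
\item[c)] There is a continuum of mutually singular non-atomic ergodic $K$-conformal measures, and a continuum of extremal $1$-KMS states.
\end{itemize}
\end{thm}

\begin{proof} By Theorem 2.35 in \cite{DGO}, $C^*_r(\Gamma)$ has only one tracial state. So a) follows from Theorems \ref{main} and \ref{CT}, and b) from Theorem \ref{main} and Lemma \ref{RN}.

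Every countable group embeds in a simple group with two generators, \cite{Sc}. There is a continuum of finitely generated groups containing $\F_2$, and a countable group contains only countably many of them. Since $\Gamma$ surjects onto $\F_2$, it therefore has a continuum of normal subgroups $N$ such that $\Gamma/N$ is simple and non-amenable. The harmonic measure $\nu_N$ of the image walk on $\Gamma/N$ lives on
$$
\Har(\Gamma/N,\mu)\ \subseteq\ \Har(\Gamma,\mu)\ =\ \partial_M\Gamma\ ,
$$
and it is $K$-conformal and ergodic. An atom of $\nu_N$ would have a finite orbit and hence be a fixed point of the infinite simple group $\Gamma/N$. By ergodicity the Poisson boundary would then be trivial, which is impossible on a non-amenable group, \cite{KV}. If $N\neq N'$ then $NN'=\Gamma$, so $\Har(\Gamma/N,\mu)\cap\Har(\Gamma/N',\mu)=\{1\}$ and $\nu_N$ is singular to $\nu_{N'}$. By Theorem \ref{CT} each $\nu_N$ is the restriction of an extremal $1$-KMS state.
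\end{proof}

In particular, Theorem \ref{relhyp} does not extend to acylindrically hyperbolic groups, and amenability is not characterized by the presence of a spine even when this is required for all finitely supported walks at once.

\section{Examples from lamplighter groups}\label{examples}

Northshield, \cite{No}, proved that the Martin boundary of a symmetric walk on an amenable group has a fixed point. Such a point is a harmonic homomorphism into $]0,\infty[$, and by symmetry it is a spine. The walks with drift on $\mathbb Z_q\wr\mathbb Z$ studied in \cite{BW} also have one, cf. Section 8 of \cite{CT}. The two examples below are independent of Sections 3--6.

We write the elements of $\mathbb Z_2\wr\Lambda$ as pairs $(\eta,x)$, where $\eta\subseteq\Lambda$ is the finite set of lit lamps and $x\in\Lambda$ is the position. Let $a$ be the element which switches the lamp at the current position.

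\begin{prop}\label{tree} Let $\mu_0$ be the simple random walk on $\F_2$, let $\sigma=\frac12(\delta_e+\delta_a)$, and set $\mu=\sigma*\mu_0*\sigma$. The symmetric walk $(\mathbb Z_2\wr\F_2,\mu)$ has a spine.
\end{prop}

\begin{proof} Let $S_n$ and $B_n$ be the sphere and the ball of radius $n\geq2$ in the tree $\F_2$, and set $y_n=(S_n,e)$. Given a path of the position with at least one step, the final lamps are independent and uniform on its range $\mathcal V$ and unchanged elsewhere. A connected subset of the tree which contains $S_n$ contains $B_n$. So when $\eta\subseteq B_{n-1}$, the number $G((\eta,x),y_n)$ is the sum of $2^{-|\mathcal V|}$ times the $\mu_0$-weight, over all paths from $x$ to $e$ with $B_n\subseteq\mathcal V$.

This sum does not depend on $\eta$, and by the symmetry of the tree it is a radial function $\varphi(x)$. Since $G(\cdot,y_n)$ is harmonic away from $y_n$, the function $\varphi$ is $\mu_0$-harmonic at all points of $B_{n-2}$. Being radial, it is constant on $B_{n-1}$. Hence $K((\eta,x),y_n)=1$ whenever $\eta\cup\{x\}\subseteq B_{n-1}$, and $K(\cdot,y_n)\to1$.
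\end{proof}

\begin{prop}\label{line} Let $p+q=1$ and $0<pq<1/16$. Let $t$ be the generator of $\mathbb Z$ and set $\mu=\frac12\delta_a+\frac p2\delta_t+\frac q2\delta_{t^{-1}}$. The walk $(\mathbb Z_2\wr\mathbb Z,\mu)$ has no spine, and its KMS spectrum is $\{0,1\}$.
\end{prop}

\begin{proof} Let $y=(\eta,x)$. For a nearest neighbour path $\gamma$ in $\mathbb Z$ from $0$ to $x$, let $w(\gamma)$ be its weight for the $(p,q)$-walk and $\ell_j$ its number of visits to $j$. At each visit the lamp is switched $n$ times with probability $2^{-n-1}$, and $\sum_{n\geq0}(-1)^n2^{-n-1}=1/3$. Therefore
$$
G(e,y)=2\sum_\gamma w(\gamma)\prod_{j\in\mathbb Z}\frac{1\mp3^{-\ell_j}}2\ ,
$$
with the minus sign for $j\in\eta$. The formula for $G(a,y)=G(e,ay)$ differs only in the sign at $j=0$. Let $\Pi(\gamma)$ be the product of the factors with $j\neq0$, and let $A_k$ be the sum of $w(\gamma)\Pi(\gamma)$ over the paths with $\ell_0=k+1$. Then
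\begin{equation}\label{ratio}
\frac{|1-K(a,y)|}{1+K(a,y)}\ =\ \frac{\sum_k3^{-k-1}A_k}{\sum_kA_k}\ .
\end{equation}

A path with $\ell_0=k+1$ consists of $k$ excursions from $0$ and a final piece. When $k\geq2$, keep the final piece and two of the excursions, chosen such that the range is unchanged, and delete the others. Call the result $\gamma'$. The factors at visited sites lie in $[\frac13,\frac23]$, so $\Pi(\gamma)\leq2^L\Pi(\gamma')$, where $L$ is the total length of the deleted excursions. The sum of $2^{\text{length}}$ times the weight, over all excursions, is $\vartheta=1-\sqrt{1-16pq}<1$. It follows that $A_k\leq\binom k2\vartheta^{k-2}A_2$, and hence that
$$
\sum_kA_k\ \leq\ (1-\vartheta)^{-3}(A_0+A_1+A_2)\ .
$$
So \eqref{ratio} is at least $(1-\vartheta)^3/27$ for all $y$, and there is no spine. Since the group is amenable, $\partial_M\Gamma$ carries an invariant probability measure, and Theorem \ref{CT} gives the spectrum.
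\end{proof}

Thus all three KMS spectra allowed by Theorem \ref{CT} occur, and symmetry cannot be dropped from Northshield's result as far as spines are concerned. One possible link between spines and amenability is left open. We do not know whether every non-amenable group carries some symmetric generating measure, necessarily of infinite support for the group of Theorem \ref{main}, whose Martin boundary has no spine.

\end{document}
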